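\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem 1 (restated)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\NP}{\mathsf{NP}}

\title{Inapproximability of queue number and stack number\\ on sparse classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every fixed $d\geq 3$ it is $\NP$-hard to distinguish graphs that have both a $2$-queue layout and a $3$-stack layout from graphs that have no layout on $d$ pages, even when stacks and queues may be mixed. Hence, unless $\mathsf{P}=\NP$, neither the queue number nor the stack number (book thickness) can be approximated within any function of the optimum. The constants $2$ and $3$ are best possible. Unless $\NP$ has quasi-polynomial time algorithms, we also exclude the approximation ratio $2^{(\log N)^{\gamma}}$ on $N$-vertex graphs, for some $\gamma>0$. All hard instances belong to one class of bounded expansion, and so have linear neighborhood complexity. Thus these two classical witnesses of sparseness, unlike the weak coloring numbers, cannot be found efficiently, even approximately.
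\end{abstract}

\section{Introduction}

\paragraph*{Sparse graphs.}
The theory of bounded expansion and nowhere denseness~\cite{sparsity} turns structural sparseness into algorithms. A model example is the work of Eickmeyer et al.~\cite{EGK}. They showed that in a nowhere dense class, balls of any fixed radius leave only $|A|^{1+o(1)}$ different traces on a vertex set $A$. From this bound on the \emph{neighborhood complexity} they derived an almost linear kernel for \textsc{Distance-$r$ Dominating Set}. On classes of bounded expansion both bounds are linear~\cite{Drange,RSS}. The proof in~\cite{EGK} uses a vertex order that witnesses sparseness, namely one with small weak coloring numbers.

An important feature of the theory is that such witnesses can be found. For every fixed $r$, an algorithm of Dvo\v{r}\'ak~\cite{Dvorak} computes an order whose weak $r$-coloring number is bounded by a function of the optimum. Recently the same pattern was confirmed in much greater generality. The neighborhood complexity bound of~\cite{EGK} extends to all monadically dependent classes~\cite{DMMPT}, and it leads to a polynomial-time algorithm for decomposing their members~\cite{DMPT}. One may therefore hope for a general principle: if a graph has a vertex order that witnesses its sparseness, then an order of comparable quality can be computed. We show that this fails for two classical kinds of such orders.

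\paragraph*{Linear layouts.}
Fix a linear order on the vertices of a graph. Two edges $uv$ and $u'v'$ \emph{cross} if $u<u'<v<v'$, and they \emph{nest} if $u<u'<v'<v$. A set of edges is a \emph{stack} if no two of them cross, and a \emph{queue} if no two of them nest.

\begin{definition}
An \emph{$(s,t)$-layout} of a graph consists of a linear order of its vertices and a partition of its edges into $s$ stacks and $t$ queues, possibly empty. These sets are the \emph{pages} of the layout. The \emph{stack number} is the least $s$ for which an $(s,0)$-layout exists, and the \emph{queue number} is the least $t$ for which a $(0,t)$-layout exists. The \emph{mixed page number} is the least possible value of $s+t$.
\end{definition}

The stack number, also called book thickness, was studied by Bernhart and Kainen~\cite{BK} and by Chung, Leighton, and Rosenberg~\cite{CLR}. The queue number is due to Heath, Leighton, and Rosenberg~\cite{HLR,HR}. Planar graphs have stack number at most~$4$~\cite{Yannakakis} and bounded queue number~\cite{DJMMUW}. The two parameters are not functionally equivalent~\cite{DEHMW}. Ne\v{s}et\v{r}il, Ossona de Mendez, and Wood~\cite{NOW} proved that bounding either of them yields a class of bounded expansion.

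\paragraph*{Computing layouts.}
It is $\NP$-complete to recognize graphs of stack number at most $2$~\cite{CLR,Wigderson}, and also graphs of queue number at most $1$~\cite{HR}. This excludes approximation ratios below $3/2$ and below $2$, respectively. To our knowledge, no stronger hardness of approximation was known. Neither was any polynomial-time algorithm known that lays out every $3$-stack graph, or every $2$-queue graph, on a bounded number of pages. For treewidth, cutwidth, and several related parameters, Bonnet~\cite{Bonnet} recently excluded all constant ratios. His theorem does not cover linear layouts. It is also of a different kind, since treewidth and cutwidth can be computed in polynomial time whenever they are bounded.

\paragraph*{Our results.}
We show that no approximation guarantee in terms of the optimum is possible.

\begin{theorem}\label{thm:main}
There are a constant $c$ and a deterministic algorithm that, given a 3-CNF formula $\varphi$ of length $n\geq 2$ and an integer $d\geq 2$, computes in time $n^{c(\log d)^c}$ a graph $G$ such that:
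\begin{itemize}
\item if $\varphi$ is satisfiable, then $G$ has a $(0,2)$-layout, a $(1,1)$-layout, and a $(3,0)$-layout;
\item if $\varphi$ is not satisfiable, then $G$ has no layout with at most $d$ pages; and
\item in both cases, $\wcol_r(G)\leq 2^{r^2}+2r+1$ for all $r\geq 1$.
\end{itemize}
\end{theorem}

The last item places all instances, for all $d$, in one class of bounded expansion. They have linear neighborhood complexity, and they admit linear kernels for domination problems. The numbers of pages in the first item are optimal, which gives a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Fix integers $s,t\geq 0$ with $s+t\geq 1$, and fix $d\geq \max(4,s+t)$. Consider the problem of distinguishing graphs with an $(s,t)$-layout from graphs of mixed page number greater than $d$. It is solvable in polynomial time if $(s,t)$ is one of $(1,0)$, $(2,0)$, $(0,1)$. In all other cases it is $\NP$-hard.
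\end{corollary}

\begin{corollary}\label{cor:apx}
Let $\mathrm{opt}$ denote the queue number, the stack number, or the mixed page number of an $N$-vertex input graph.
\begin{enumerate}
\item Unless $\mathsf{P}=\NP$, there are no functions $f,g$ for which a number between $\mathrm{opt}$ and $f(\mathrm{opt})$ can be computed in time $g(\mathrm{opt})\cdot N^{g(\mathrm{opt})}$.
\item There is $\gamma>0$ such that, unless $\NP\subseteq\mathsf{DTIME}(2^{(\log n)^{\Oof(1)}})$, no polynomial-time algorithm approximates $\mathrm{opt}$ within a factor of $2^{(\log N)^\gamma}$.
\end{enumerate}
\end{corollary}

The first statement carries over to every parameter that is functionally equivalent to one of the three, such as the track number~\cite{DPW}.

The graph in Theorem~\ref{thm:main} is a subdivision. Its branch vertices are grouped into copies of a vector space $\Z_P^K$, and its subdivided edges draw linear maps between these copies. The length of the paths determines which maps can be laid out. With paths of length about $w\log P$, two queues suffice for any map that splits into $P^w$ monotone pieces. Conversely, in a $d$-page layout the map can scatter an average interval over only $P^{\Oof(w\log d)}$ intervals. The intended layouts order each copy lexicographically, and the significance of the digits encodes a part of a satisfying assignment.

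The main difficulty is that an arbitrary layout need not be lexicographic, and may blend many assignments. We read from it an \emph{entropy profile}, which measures how undetermined each digit is within an interval around a typical point. Bounds on distances between profiles are convex constraints, so they do not rule out blending. The key step is to obtain a non-convex constraint from random shears: of two designated digits, either the first is almost free or the second is almost determined. This allows us to round profiles to words.

A second difficulty is that a $d$-page layout satisfies every constraint only up to a factor $\Oof(\log d)$. We absorb this loss by combining an error-correcting code with the multi-prover system that Chuzhoy and Naor~\cite{CN} designed for \textsc{Metric Labeling}. The idea of testing a word against all patterns that it should mostly avoid is inspired by the hardness of vector scheduling, due to Chekuri and Khanna~\cite{CK}.

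\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and states the PCP result we use. Section~\ref{sec:subdivisions} treats layouts of subdivisions. Section~\ref{sec:words} gives an intermediate hard problem about words, and Section~\ref{sec:profiles} develops entropy profiles. These three sections are independent of each other. They are combined in Section~\ref{sec:reduction} to prove Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
We write $[m]=\{1,\ldots,m\}$. Logarithms are binary unless a base is given. For words $z,z'\in\Z^m$, let $\ham(z,z')$ be the number of positions at which they differ. For a prime $P$, we identify $\Z_P$ with $\{0,\ldots,P-1\}$ when comparing its elements. If $Z$ is a partition of a set, then $Z(x)$ is the class of~$x$. If $g$ is a bijection of that set, then $gZ=\{g(C)\colon C\in Z\}$. An \emph{interval} of a subset $X$ of a linearly ordered set is an interval of the induced order on $X$.

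\paragraph*{One-stack graphs.}
A graph has a $(1,0)$-layout if and only if it is outerplanar~\cite{BK}. In particular, such a graph on $m$ vertices has at most $2m$ edges.

\paragraph*{Weak coloring numbers.}
Given a vertex order, $u$ is \emph{weakly $r$-reachable} from $v$ if $u$ is the least vertex of some $u$--$v$ path of length at most $r$. The number $\wcol_r(G)$ is the minimum, over all orders, of the largest number of vertices weakly $r$-reachable from one vertex. By a theorem of Zhu~\cite{Zhu}, a class has bounded expansion exactly when $\wcol_r$ is bounded on it for each $r$.

\paragraph*{Label Cover.}
An instance of \textsc{Label Cover} consists of a bipartite multigraph with sides $U,U'$ and edge set $E$, an alphabet $\Sigma$, and a relation $R_e\subseteq\Sigma^2$ for each $e\in E$. A labeling $\lambda\colon U\cup U'\to\Sigma$ \emph{satisfies} an edge $e=uu'$, where $u\in U$, if $(\lambda(u),\lambda(u'))\in R_e$. The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling. We use the standard consequence of the PCP theorem and parallel repetition.

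\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:pcp}
Given a 3-CNF formula $\varphi$ of length $n\geq2$ and $0<\delta\leq 1/2$, one can compute in time $n^{\Oof(\log(1/\delta))}$ an instance of \textsc{Label Cover} with $|\Sigma|\leq(1/\delta)^{\Oof(1)}$. Its value is $1$ if $\varphi$ is satisfiable, and less than $\delta$ otherwise.
\end{theorem}

\section{Layouts of subdivisions}\label{sec:subdivisions}

Dujmovi\'c and Wood~\cite{DW} showed that subdividing the edges of a $t$-queue graph $\Oof(\log t)$ times suffices to reach two queues, or three stacks, or one page of each kind. We need a version with paths of different lengths and with one subdivision serving all three purposes. The proof follows their idea of routing edges through a tree.

Let $F$ be a directed multigraph, possibly with loops, whose vertices are linearly ordered. A set of arcs is \emph{monotone} if it has no two arcs $(u,v)$ and $(u',v')$ with $u<u'$ and $v>v'$.

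\begin{lemma}\label{lem:layout}
Suppose the arcs of $F$ are partitioned into monotone sets $E_1,\ldots,E_h$, and let $\ell_1,\ldots,\ell_h$ be positive integers with $\sum_i2^{-\ell_i}\leq1$. Let $G$ be obtained by replacing each arc of $E_i$ by a path of length $4\ell_i+6$ with new internal vertices. Then $G$ has a $(0,2)$-layout, a $(1,1)$-layout, and a $(3,0)$-layout.
\end{lemma}

\begin{proof}
By monotonicity, we can order the arcs so that within each $E_i$ both the tails and the heads are non-decreasing. Each arc has a \emph{tail half} and a \emph{head half}, attached to the respective endpoints. Order the halves first by endpoint and then by arc, with remaining ties broken arbitrarily. Within each $E_i$, the arcs, their tail halves, and their head halves are then ordered in the same way.

By Kraft's inequality there are binary words $w_i$ of length $\ell_i$, none a prefix of another. For a word $w$, let $\widehat w$ be obtained by inserting a $0$ after every letter. Give the tail halves of $E_i$ the word $\widehat{w_i0}$, and the head halves the word $\widehat{w_i1}$. Both words have length $2\ell_i+2$.

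We distribute $V(G)$ into \emph{bags}, which are arranged in \emph{layers}. The set $V(F)$ is the bag of the empty word and forms layer $0$. The path replacing an arc of $E_i$ has a middle vertex and, for each half, $2\ell_i+2$ vertices between the endpoint and the middle. The $j$-th of these, counted from the endpoint, goes to the bag indexed by the length-$j$ prefix of the word of that half. This bag lies in layer $j$. The middle vertices of $E_i$ form a \emph{middle bag} in layer $2\ell_i+3$. Every bag inherits a \emph{natural order} from the order of vertices, halves, or arcs.

Call the set of edges between two bags a \emph{link} if it is non-empty. The link from a bag $w$ to the bag $w0$ has \emph{type} $0$, and the link to $w1$ has type $1$. The middle bag of $E_i$ is linked to $\widehat{w_i0}$ with type $0$ and to $\widehat{w_i1}$ with type $1$. The following properties are immediate.
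\begin{enumerate}
\item Every link joins consecutive layers and is monotone with respect to the natural orders.
\item A bag has at most one link of each type to the next layer, and at most one of each type to the previous layer. Only middle bags have two links to the previous layer.
\item Every link of type $1$ leads from an even layer to the next layer.
\end{enumerate}

We construct the $(0,2)$-layout and the $(1,1)$-layout together. The layers are placed one after another, and each bag is an interval, ordered naturally or in reverse. We want edges of type $0$ to preserve the order between consecutive layers. Edges of type $1$ should preserve it in the first layout and reverse it in the second.

Suppose that some layer and all layers before it are ordered. By (1) and (2), each type prescribes a linear order on the bags that it reaches in the next layer, and a direction for each of them. Only middle bags are reached by both types, and there the prescriptions agree. Indeed, the middle bag of $E_i$ is reached from $\widehat{w_i}$ along two routes, of types $000$ and $101$. Each has an even number of reversals, so both copy the order and the directions of the bags $\widehat{w_i}$. Two linear orders that agree on their common elements have a common extension, so the next layer can be ordered as required.

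Order-preserving edges between consecutive layers form a queue. This covers type $0$ in both layouts and type $1$ in the first. In the second layout, edges of type $1$ between the same two layers do not cross, because they reverse the order. By (3), those between different pairs of layers occupy disjoint intervals. So they form a stack.

For the $(3,0)$-layout, consider the graph of bags and links. It is a tree with $6$-cycles attached at its leaves, so it has a $(1,0)$-layout. It is bipartite and has maximum degree at most $3$, so by K\H{o}nig's theorem it has a proper $3$-edge-coloring. Place the bags according to the $(1,0)$-layout, ordered naturally in even layers and in reverse in odd layers. By (1), two edges of the same link do not cross. Two different links of the same color involve four different bags and do not cross either. Thus each color is a stack.
\end{proof}

The next lemma is a converse. It is close to the bounds on subdivisions in~\cite{EMO,NOW}, which show that graphs with few pages have bounded expansion. We give a direct proof that covers mixed layouts.

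\begin{lemma}\label{lem:intervals}
Fix a layout of $G$ with $d$ pages. Let $X,Y\subseteq V(G)$ and $\ell\geq1$. Suppose that $g\colon X\to Y$ is a composition of $\ell$ partial maps on $V(G)$, each sending every vertex of its domain to a neighbor. Partition each of $X$ and $Y$ into $R$ intervals. Then there are at most $(8d+4)^\ell R$ pairs $(I,J)$ of these intervals such that $g(I)\cap J\neq\emptyset$.
\end{lemma}

\begin{proof}
A partial function $h$ on $V(G)$ is an \emph{$m$-step function} if $V(G)$ can be divided into $m$ intervals, possibly empty, on each of which $h$ takes at most one value.

\begin{claim}\label{cl:step}
Let $h$ be an $m$-step function, and let $\pi$ be a partial map sending vertices to neighbors. Then the domain of $h\circ\pi$ splits into $2d+1$ sets, on each of which $h\circ\pi$ is a $2m$-step function.
\end{claim}

\begin{clproof}
Let $I_1<\dots<I_m$ be the intervals for $h$. One set consists of the vertices $u$ that lie in the same interval as $\pi(u)$. On it, $h\circ\pi$ is an $m$-step function. Classify the other vertices by the page containing $u\pi(u)$ and by whether $\pi(u)>u$. Consider one class $S$. By symmetry, assume that $\pi(u)>u$ on $S$.

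If the page is a queue, then $\pi$ is non-decreasing on $S$, and so $h\circ\pi$ is an $m$-step function on $S$. Suppose that it is a stack. Assign to $u\in S$ the pair $(i,j)$ with $u\in I_i$ and $\pi(u)\in I_j$, and note that $i<j$. These pairs form a stack on $[m]$, so there are at most $2m$ of them. If $u<u'$ lie in $S\cap I_i$, then $u<u'<\pi(u)$, which forces $\pi(u')\leq\pi(u)$. Hence the vertices with a given pair are consecutive in $S$, and $h\circ\pi$ is a $2m$-step function on $S$.
\end{clproof}

The function that sends a vertex of $Y$ to its interval is an $R$-step function. Apply Claim~\ref{cl:step} $\ell$ times, starting with the last of the maps. This splits $X$ into $(2d+1)^\ell$ sets, on each of which the interval of $g(x)$ is a $2^\ell R$-step function of $x$. On each set, the pair formed by the intervals of $x$ and $g(x)$ takes at most $R+2^\ell R\leq 4^\ell R$ values.
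\end{proof}

\section{A gap problem for words}\label{sec:words}

We now recast \textsc{Label Cover} as a problem of assigning words to the vertices of a graph, so that adjacent vertices get similar words. The problem remains hard when all requirements are relaxed by a large factor $T$. As in the protocol of Chuzhoy and Naor~\cite{CN}, we use many provers and play a separate copy of the game for each pair of them.

\begin{lemma}\label{lem:words}
Given a 3-CNF formula $\varphi$ of length $n\geq 2$ and a power of two $T\geq2$, one can compute in time $n^{T^{\Oof(1)}}$ positive integers $q,M,k\leq T^{\Oof(1)}$ with $M$ divisible by $T$, a graph $H$, and sets $C_\tau\subseteq[q]^M$ for $\tau\in V(H)$, with the following properties.
\begin{enumerate}
\item If $\varphi$ is satisfiable, then there are words $c_\tau\in C_\tau$ with $\|c_\tau-c_\sigma\|_1\leq k$ for all $\tau\sigma\in E(H)$.
\item Suppose there are jointly distributed random words $z_\tau\in\Z^M$, for $\tau\in V(H)$, such that
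\begin{itemize}
\item in every outcome, each $z_\tau$ agrees with some word of $C_\tau$ in more than $M/T$ positions, and
\item $\E\,\ham(z_\tau,z_\sigma)\leq Tk$ for all $\tau\sigma\in E(H)$.
\end{itemize}
Then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=64T^2$, $B=256T^4q$, and $\delta=1/(1024T^4)$. Take the instance provided by Theorem~\ref{thm:pcp} for $\varphi$ and $\delta$.

We first fix a code, namely a Reed--Solomon code concatenated with a Hadamard-type code. Let $\F$ be the smallest field of characteristic two with at least $\max(Bq,|\Sigma|)$ elements, and let $m=|\F|^2$. Embed $\Sigma$ in $\F$, and view each $\beta\in\Sigma^{B-1}$ as the coefficient list of a polynomial of degree less than $B$. Identify $[q]$ with $\F_2^{\log q}$, and fix an $\F_2$-linear surjection $\psi\colon\F\to[q]$. Define
\[
\enc(\beta)=\big(\psi(\zeta\cdot\beta(\xi))\big)_{(\xi,\zeta)\in\F^2}\in[q]^m.
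\]
Two different polynomials agree at fewer than $B$ points $\xi$. At every other $\xi$, their encodings agree for a $1/q$ fraction of all $\zeta$. So different codewords agree in at most $(B/|\F|+1/q)m\leq2m/q$ positions.

For $z\in\Z^m$, let $L(z)$ be the set of all $\beta$ for which $\enc(\beta)$ agrees with $z$ in at least $m/(4T)$ positions. Then
\begin{equation}\label{eq:list}
|L(z)|<8T.
\end{equation}
Otherwise the agreement sets of $8T$ codewords would cover at least $2m-\binom{8T}{2}\cdot 2m/q>m$ positions.

We call the elements of $[B]$ \emph{slots}. A vertex $\tau$ of $H$ assigns an edge $\tau_{ij}\in E$ to every pair of slots $i<j$. The endpoint of $\tau_{ij}$ in $U$ is \emph{held} by slot $i$, and the endpoint in $U'$ is held by slot $j$. Thus each slot holds a tuple of $B-1$ vertices, indexed by the other slots. Two distinct vertices of $H$ are adjacent if all slots but one hold the same tuples in both.

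A \emph{solution} for $\tau$ gives each slot $i$ a tuple $\alpha_i\in\Sigma^{[B]\setminus\{i\}}$ so that $(\alpha_i(j),\alpha_j(i))\in R_{\tau_{ij}}$ for all $i<j$. Let $C_\tau$ consist of the concatenations $\enc(\alpha_1)\cdots\enc(\alpha_B)$, over all solutions for $\tau$. Put $M=Bm$ and $k=qm$. We have $|V(H)|=|E|^{\binom B2}$, and the bounds on the parameters and on the running time follow.

If $\varphi$ is satisfiable, take a labeling that satisfies all edges, and give each slot the labels of the vertices it holds. The words obtained for adjacent vertices differ within one slot only. This proves the first property.

For the second property, write $z_{\tau,i}\in\Z^m$ for the part of $z_\tau$ in slot $i$. For $\tau\in V(H)$ and a slot $j$, define a random vertex $\tau^j$ as follows. For each slot $l\neq j$, independently replace the edge assigned to the pair $\{l,j\}$ by a uniformly random edge at the endpoint held by $l$. Then $\tau^j$ is equal or adjacent to $\tau$.

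Consider the following experiment. Independently sample the family $(z_\sigma)_{\sigma\in V(H)}$, a uniform $\tau\in V(H)$, and a uniform pair of slots $i<j$. Then sample $\tau^i$ and $\tau^j$. Let $\alpha$ be the first solution for $\tau$, in some fixed order, whose word agrees with $z_\tau$ in more than $M/T$ positions.

\begin{claim}\label{cl:lists}
With probability at least $1/(16T^2)$, we have $\alpha_i\in L(z_{\tau^j,i})$ and $\alpha_j\in L(z_{\tau^i,j})$.
\end{claim}

\begin{clproof}
Call a slot $l$ \emph{good} if $z_{\tau,l}$ and $\enc(\alpha_l)$ agree in at least $m/(2T)$ positions. At least $B/(2T)\geq2$ slots are good. Hence both $i$ and $j$ are good with probability at least $1/(8T^2)$.

Say that $j$ \emph{disturbs} a slot $l$ if $\ham(z_{\tau,l},z_{\tau^j,l})>m/(4T)$. For fixed $\tau$, $j$, and $\tau^j$, the expected number of disturbed slots is at most $Tk\cdot4T/m=4T^2q$. Averaging over ordered pairs of slots, the probability that $j$ disturbs $i$ or $i$ disturbs $j$ is at most $8T^2q/(B-1)\leq1/(16T^2)$. If both slots are good and neither disturbs the other, then both memberships hold.
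\end{clproof}

We define a random labeling of the \textsc{Label Cover} instance. Sample the family $(z_\sigma)$, the pair $i<j$, and all entries of $\tau$ except $\tau_{ij}$. The distribution of $\tau^j$ depends on $\tau_{ij}$ only through its endpoint in~$U$. So for each non-isolated $u\in U$ we can sample $\tau^j$ as if this endpoint were~$u$. We then choose $\beta\in L(z_{\tau^j,i})$ uniformly and label $u$ by $\beta(j)$. Vertices of $U'$ are labeled symmetrically. These choices are independent for different vertices. Isolated vertices and vertices with an empty list get arbitrary labels.

Take a uniformly random edge $e$ and put $\tau_{ij}=e$. Together with the samples made for the endpoints of $e$, this reproduces the experiment above. By Claim~\ref{cl:lists} and~\eqref{eq:list}, the endpoints choose $\alpha_i$ and $\alpha_j$ with probability at least $\frac1{16T^2}\cdot\frac1{64T^2}=\delta$. In that case $e$ is satisfied. So the value of the instance is at least $\delta$, and $\varphi$ is satisfiable.
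\end{proof}

\section{Entropy profiles}\label{sec:profiles}

Throughout this section, $P$ is a prime, $K$ is a positive integer, $\Omega=\Z_P^K$, and $\eta=1/(6K)$.

\begin{definition}
Let $Z$ be a partition of $\Omega$ and let $x\in\Omega$. For $0\leq j\leq K$, let $Z_j(x)$ be the set of points of $Z(x)$ that agree with $x$ on the first $j$ coordinates. The \emph{profile} of $Z$ at $x$ is the vector $f^Z(x)\in\mathbb{R}^K$ given by
\[
f^Z_j(x)=\log_P\frac{|Z_{j-1}(x)|}{|Z_j(x)|}\qquad\text{for }j\in[K].
\]
\end{definition}

The entries of a profile sum to $\log_P|Z(x)|$. They are conditional entropy densities, as used in information-spectrum methods~\cite{Han}. It is essential that we evaluate them at one point and do not average over $x$, because the conclusion of Lemma~\ref{lem:shear} below is not preserved by averaging. We first show that similar partitions have similar profiles.

\begin{lemma}\label{lem:stable}
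Let $Z$ and $Z'$ be partitions of $\Omega$, each into $R$ classes of equal size. Suppose that their common refinement has at most $P^\kappa R$ classes. Then for a uniformly random $x\in\Omega$,
\[
\Pr\big[\,\|f^Z(x)-f^{Z'}(x)\|_1>2\kappa+1\,\big]\leq(2K+1)P^{-\eta}.
\]
\end{lemma}

\begin{proof}
Let $Z''$ be the common refinement. The expectation of $|Z(x)|/|Z''(x)|$ equals $|Z''|/R\leq P^\kappa$. By Markov's inequality, except with probability $P^{-\eta}$ we have
\begin{equation}\label{eq:sum}
\sum_j\big(f^Z_j(x)-f^{Z''}_j(x)\big)=\log_P\frac{|Z(x)|}{|Z''(x)|}\leq\kappa+\eta.
\end{equation}
The same sum is obtained with $Z'$ in place of $Z$, since $|Z'(x)|=|Z(x)|$.

Fix $j$ and condition on the set $Z''_{j-1}(x)$, which also determines $Z_{j-1}(x)$. Let $\mu''$ and $\mu$ be the distributions of the $j$-th coordinate of a uniform point of these two sets, respectively. Then $x_j$ has distribution $\mu''$, and
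\[
\E\,P^{f_j^{Z''}(x)-f_j^Z(x)}=\E\,\frac{\mu(x_j)}{\mu''(x_j)}\leq1.
\]
So $f_j^{Z''}(x)\leq f_j^Z(x)+\eta$ except with probability $P^{-\eta}$, and likewise for $Z'$.

Suppose that none of these $2K+1$ exceptional events occurs. Then every term of the sum in~\eqref{eq:sum} is at least $-\eta$, and so $\|f^Z(x)-f^{Z''}(x)\|_1\leq\kappa+\eta+2K\eta$. The same holds for $Z'$. The triangle inequality finishes the proof, because $(4K+2)\eta\leq1$.
\end{proof}

Let $A\subseteq[K-1]$ contain no two consecutive integers, and let $y\in\Z_P$. The \emph{shear} $g_{A,y}$ is the bijection of $\Omega$ that replaces $x_j$ by $x_j+yx_{j+1}$ for every $j\in A$ and keeps the other coordinates. The next lemma provides our non-convex constraint. Its proof is the collision count behind Kaufman's proof of the projection theorem~\cite{Kaufman} and the leftover hash lemma~\cite{ILL}.

\begin{lemma}\label{lem:shear}
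Let $Z$ be any partition of $\Omega$, let $A$ be as above, and let $j\in A$. Choose $x\in\Omega$ and $y\in\Z_P$ uniformly and independently, and let $f$ be the profile of $g_{A,y}Z$ at $x$. Then with probability at least $1-2P^{-\eta}$,
\[
f_j\geq1-\eta\qquad\text{or}\qquad f_{j+1}\leq\eta.
\]
\end{lemma}

\begin{proof}
Write $g=g_{A,y}$. The point $u=g^{-1}(x)$ is uniform and independent of $y$, so we may fix it. Let $C=Z_{j-1}(u)$. Let $\pi$ be the fraction of points $v\in C$ with $(v_j,v_{j+1})=(u_j,u_{j+1})$. Let $\pi_y$ be the fraction with $v_j+yv_{j+1}=u_j+yu_{j+1}$.

Since $j-1\notin A$, the first $j-1$ coordinates of $g(v)$ determine, and are determined by, the first $j-1$ coordinates of $v$. Hence $(gZ)_{j-1}(x)=g(C)$, and therefore
\[
f_j=-\log_P\pi_y,\qquad f_{j+1}=\log_P(\pi_y/\pi).
\]
A point with $(v_j,v_{j+1})\neq(u_j,u_{j+1})$ is counted in $\pi_y$ for at most one value of $y$. Thus $\E\,\pi_y\leq\pi+1/P\leq2\max(\pi,1/P)$. With probability at least $1-2P^{-\eta}$ we have $\pi_y\leq P^\eta\max(\pi,1/P)$. This gives $f_{j+1}\leq\eta$ if the maximum is $\pi$, and $f_j\geq1-\eta$ otherwise.
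\end{proof}

\section{Hardness of approximating layouts}\label{sec:reduction}

We can now assemble the reduction.

\begin{restated}
There are a constant $c$ and a deterministic algorithm that, given a 3-CNF formula $\varphi$ of length $n\geq 2$ and an integer $d\geq 2$, computes in time $n^{c(\log d)^c}$ a graph $G$ such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $G$ has a $(0,2)$-layout, a $(1,1)$-layout, and a $(3,0)$-layout;
\item if $\varphi$ is not satisfiable, then $G$ has no layout with at most $d$ pages; and
\item in both cases, $\wcol_r(G)\leq 2^{r^2}+2r+1$ for all $r\geq 1$.
\end{itemize}
\end{restated}

\begin{proof}
Let $D=\lceil\log(8d+4)\rceil$, and let $T$ be the least power of two with $T\geq600D$. Apply Lemma~\ref{lem:words} to obtain $q$, $M$, $k$, $H$, and the sets $C_\tau$.

Put $Q=Tq$ and $K=2QM$. We index the $K$ coordinates by the pairs $(p,i)$ with $p\in[M]$ and $-Q<i\leq Q$, listed lexicographically. The coordinates with a given $p$ form \emph{column} $p$. For $z\in\Z^M$ let $J_z=\{(p,i)\colon i\leq z_p\}$. In particular, $J_0$ consists of the first half of every column.

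A word $a\in\{-Q+1,\ldots,Q-1\}^M$ is \emph{foreign} to $\tau\in V(H)$ if it agrees with every word of $C_\tau$ in at most $M/T$ positions. Let $W$ be the sum of $|V(H)|$, $|E(H)|$, and the number of pairs $(\tau,a)$ with $a$ foreign to $\tau$. Let $P$ be the least prime with
\begin{equation}\label{eq:P}
P>(5KW)^{6K},
\end{equation}
and let $b=\lceil\log P\rceil$. Define $\Omega$ and $\eta$ as in Section~\ref{sec:profiles}. Let $\rho\colon\Omega\to\Z_P^{J_0}$ be the restriction to the coordinates in $J_0$. We write $g_{a,y}$ for the shear $g_{A,y}$ with $A=\{(p,a_p)\colon p\in[M]\}$. It adds $yx_{p,a_p+1}$ to $x_{p,a_p}$ in every column $p$.

We build a directed multigraph $F$. Its vertex set consists of a copy $X_\tau$ of $\Omega$ for every $\tau\in V(H)$, together with one copy $Y$ of $\Z_P^{J_0}$. A \emph{wire} is given by a map $g$ from some $X_\tau$ to one of these sets. It consists of the arcs $(x,g(x))$ for $x\in X_\tau$, and it carries a positive integer \emph{weight}. The arcs of $F$ are those of the following wires.
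\begin{enumerate}
\item[(E)] For every edge $\tau\sigma$ of $H$, oriented arbitrarily, the identity map $X_\tau\to X_\sigma$, with weight $k$.
\item[(A)] For every $\tau$, the map $\rho\colon X_\tau\to Y$, with weight $qM$.
\item[(S)] For every $\tau$, every word $a$ foreign to $\tau$, and every $y\in\Z_P$, the map $g_{a,y}\colon X_\tau\to X_\tau$, with weight $M/T$.
\end{enumerate}
There are at most $WP\leq P^2$ wires. The graph $G$ is obtained by replacing each arc in a wire of weight $w$ by a path with new internal vertices, of length
\begin{equation}\label{eq:length}
\Lambda(w)=4(w+3)b+6\leq22wb\leq44w\log P.
\end{equation}

We have $K\leq T^{\Oof(1)}$ and $W\leq |V(H)|^2+|V(H)|(2Q)^M\leq n^{T^{\Oof(1)}}$. By Bertrand's postulate, $P^K\leq n^{T^{\Oof(1)}}$. The foreign words and the prime $P$ can be found by exhaustive search. Since $T=\Oof(\log d)$, the graph $G$ can be computed within the stated time. We verify its three properties, beginning with the last.

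\begin{claim}\label{cl:wcol}
For every $r\geq1$ we have $\wcol_r(G)\leq2^{r^2}+2r+1$.
\end{claim}

\begin{clproof}
By~\eqref{eq:P}, we have $b\geq K+1$ and $|V(F)|\leq P^{K+1}\leq2^{b^2}$. Order $V(G)$ so that $V(F)$ comes first, and fix a vertex $v$. A vertex outside $V(F)$ can be weakly $r$-reachable from $v$ only along a path avoiding $V(F)$, so there are at most $2r+1$ such vertices. Every arc was replaced by a path longer than $b$. Hence for $r\leq b$ at most two vertices of $F$ are within distance $r$ of $v$. For $r>b$ we have $|V(F)|\leq2^{r^2}$.
\end{clproof}

\begin{claim}\label{cl:complete}
If $\varphi$ is satisfiable, then $G$ has a $(0,2)$-layout, a $(1,1)$-layout, and a $(3,0)$-layout.
\end{claim}

\begin{clproof}
For $z\in\Z^M$, rank the coordinates by \emph{significance} as follows. Every coordinate in $J_z$ is more significant than every coordinate outside $J_z$. Within each of these two groups, later coordinates are more significant than earlier ones. For distinct $x,x'\in\Omega$, write $x<_zx'$ if $x$ has the smaller entry at the most significant coordinate where they differ.

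Take the words $c_\tau$ from Lemma~\ref{lem:words}, and order $X_\tau$ by $<_{c_\tau}$. Order $Y$ lexicographically, with later coordinates more significant. Concatenate these orders to an order of $V(F)$. We show that a wire of weight $w$ splits into at most $P^{w+1}$ monotone sets.

Consider a wire of kind (E). The rankings for $c_\tau$ and $c_\sigma$ coincide outside the symmetric difference of $J_{c_\tau}$ and $J_{c_\sigma}$, which has size $\|c_\tau-c_\sigma\|_1\leq k$. Classify the points by their entries on this difference. There are at most $P^k$ classes, and the two orders agree on each of them.

For a wire of kind (A), the same argument gives at most $P^{qM}$ classes on which $<_{c_\tau}$ agrees with~$<_0$. The map $\rho$ is non-decreasing with respect to $<_0$.

Finally, consider a wire of kind (S), with map $g=g_{a,y}$, and write $c=c_\tau$. Call $(p,a_p)$ the \emph{target} and $(p,a_p+1)$ the \emph{source} of column $p$. The source is more significant than the target unless $a_p=c_p$. Since $a$ is foreign, there are at most $M/T$ such exceptional columns. Classify the points $x$ by
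\begin{itemize}
\item the entries at the sources of the exceptional columns, and
\item for each column $p$, whether the integer $x_{p,a_p}+(yx_{p,a_p+1}\bmod P)$ is at least $P$.
\end{itemize}
This gives at most $2^MP^{M/T}\leq P^{M/T+1}$ classes. Let $x<_cx'$ lie in one class, and let $j$ be the most significant coordinate where they differ. Consider a target that is at least as significant as $j$. The points $x$ and $x'$ agree at its source, either because the source is more significant than $j$ or because the column is exceptional. They also agree on whether the addition wraps around. So $g$ changes this target by the same integer in both points. Coordinates other than targets do not change. Hence $g(x)<_cg(x')$, and each class gives a monotone set.

Assign the integer $\ell=(w+3)b$ to each monotone set in a wire of weight $w$. Each wire contributes at most $P^{w+1}\cdot P^{-(w+3)}=P^{-2}$ to $\sum2^{-\ell}$, so the sum is at most $1$. Since $\Lambda(w)=4\ell+6$, Lemma~\ref{lem:layout} applies.
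\end{clproof}

For the rest of the proof, suppose that $G$ has a layout with $d$ pages. We have to show that $\varphi$ is satisfiable. Let $f^0\in\mathbb{R}^K$ be equal to $0$ on $J_0$ and to $1$ elsewhere. For $f\in\mathbb{R}^K$ and $a\in\{-Q+1,\ldots,Q-1\}^M$, put
\[
\omega_a(f)=\sum_{p\in[M]}\max\big(0,\ \min(1-f_{p,a_p},\ f_{p,a_p+1})\big).
\]
Different summands involve different coordinates, so $|\omega_a(f)-\omega_a(f')|\leq\|f-f'\|_1$.

\begin{claim}\label{cl:vectors}
There are vectors $f^\tau\in\mathbb{R}^K$, for $\tau\in V(H)$, such that
\begin{enumerate}
\item[(a)] $\|f^\tau-f^\sigma\|_1\leq89Dk$ for every edge $\tau\sigma$ of $H$;
\item[(b)] $\|f^\tau-f^0\|_1\leq89DqM$ for every $\tau$; and
\item[(c)] $\omega_a(f^\tau)\leq90DM/T$ whenever $a$ is foreign to $\tau$.
\end{enumerate}
\end{claim}

\begin{clproof}
Let $R=P^{QM}=|Y|$. Cut each $X_\tau$ into $R$ intervals of equal size according to the layout, and view the result as a partition $Z^\tau$ of $\Omega$. Cut $Y$ into singletons. Let $Z^0$ be the partition of $\Omega$ into the fibers of $\rho$. Its profile at every point is $f^0$.

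The map of a wire of weight $w$ is a composition of $\Lambda(w)$ steps along the paths of this wire. By Lemma~\ref{lem:intervals} and~\eqref{eq:length}, it joins at most $(8d+4)^{\Lambda(w)}R\leq P^{44Dw}R$ pairs of intervals. This bounds the number of classes in the common refinement of
\begin{itemize}
\item $Z^\tau$ and $Z^\sigma$, for a wire of kind (E);
\item $Z^\tau$ and $Z^0$, for a wire of kind (A);
\item $g_{a,y}Z^\tau$ and $Z^\tau$, for a wire of kind (S).
\end{itemize}

Choose $x\in\Omega$ and $y\in\Z_P$ uniformly and independently. Apply Lemma~\ref{lem:stable} to all wires of kinds (E) and (A), and to those wires of kind (S) that use this value of $y$. These are $W$ wires in total. Also apply Lemma~\ref{lem:shear} to $Z^\tau$ and the coordinate $(p,a_p)$, for all $\tau$, all $a$ foreign to $\tau$, and all $p\in[M]$. By~\eqref{eq:P}, the probability that some conclusion fails is at most
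\[
W(2K+1+2M)P^{-\eta}\leq5KWP^{-\eta}<1.
\]
Fix $x$ and $y$ for which none fails, and let $f^\tau$ be the profile of $Z^\tau$ at $x$.

For each of the $W$ wires, the two profiles at $x$ are at distance at most $88Dw+1\leq89Dw$, where $w$ is its weight. This gives (a) and (b). For (c), let $f$ be the profile of $g_{a,y}Z^\tau$ at $x$. By Lemma~\ref{lem:shear} we have $\omega_a(f)\leq M\eta\leq1$. Hence $\omega_a(f^\tau)\leq1+89DM/T\leq90DM/T$.
\end{clproof}

It remains to round these vectors to words. Choose one threshold $\theta\in[1/3,2/3]$ uniformly at random. An \emph{ascent} of $f^\tau$ in column $p$ is an index $i$ with $-Q<i<Q$ and
\[
f^\tau_{p,i}<\theta\leq f^\tau_{p,i+1}.
\]
Let the $p$-th letter of $z_\tau$ be the least ascent of $f^\tau$ in column $p$, or $0$ if there is none.

\begin{claim}\label{cl:round}
The random words $z_\tau$ satisfy both hypotheses in the second part of Lemma~\ref{lem:words}.
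\end{claim}

\begin{clproof}
Fix $\theta$ and $\tau$, and suppose that column $p$ has no ascent. Then either $f^\tau_{p,i}\geq\theta$ for all $i\leq0$, or $f^\tau_{p,i}<\theta$ for all $i>0$. In both cases the column contributes at least $Q/3$ to $\|f^\tau-f^0\|_1$. By~(b), the number of such columns is at most $267DqM/Q=267DM/T\leq M/2$.

Every other column contributes at least $1/3$ to $\omega_{z_\tau}(f^\tau)$. Therefore
\[
\omega_{z_\tau}(f^\tau)\geq M/6>90DM/T.
\]
By (c), the word $z_\tau$ is not foreign to $\tau$. That is, it agrees with some word of $C_\tau$ in more than $M/T$ positions.

Now let $\tau\sigma\in E(H)$. The words $z_\tau$ and $z_\sigma$ can differ at position $p$ only if $\theta$ lies between $f^\tau_{p,i}$ and $f^\sigma_{p,i}$ for some $i$. By (a),
\[
\E\,\ham(z_\tau,z_\sigma)\leq3\|f^\tau-f^\sigma\|_1\leq267Dk\leq Tk.\qedhere
\]
\end{clproof}

By Claim~\ref{cl:round} and Lemma~\ref{lem:words}, the formula $\varphi$ is satisfiable. Together with Claims~\ref{cl:wcol} and~\ref{cl:complete}, this proves the theorem.
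\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Graphs with a $(2,0)$-layout or a $(0,1)$-layout are planar~\cite{BK,HR}, and every planar graph has a $(4,0)$-layout~\cite{Yannakakis}. So in the three listed cases a planarity test solves the problem. Every other pair $(s,t)$ is coordinatewise at least one of $(0,2)$, $(1,1)$, $(3,0)$. Theorem~\ref{thm:main} then gives a reduction from \textsc{3-Sat}, which runs in polynomial time because $d$ is fixed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apx}]
For the graph of Theorem~\ref{thm:main}, we have $\mathrm{opt}\leq3$ if $\varphi$ is satisfiable and $\mathrm{opt}>d$ otherwise.

For the first statement, take an integer $d\geq2$ that is at least $f(0),\ldots,f(3)$. Run the presumed algorithm for the polynomial number of steps that it may use when $\mathrm{opt}\leq3$. It outputs a number at most $d$ within this time exactly when $\varphi$ is satisfiable.

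For the second statement, take $d=3n$. There is a constant $c'$ such that, for large $n$, the running time of the reduction and the number $N$ of vertices are at most $2^{(\log n)^{c'}}$. With $\gamma=1/c'$ we get $2^{(\log N)^\gamma}\leq n$. An approximation within this factor would decide \textsc{3-Sat} in quasi-polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined for which pairs $(s,t)$ a graph with an $(s,t)$-layout can be told apart efficiently from graphs that need many pages. Unless $\mathsf{P}=\NP$, this is possible only when the layout forces planarity. There is also a structural consequence. Unless $\NP=\mathsf{coNP}$, no family of obstructions that are verifiable in polynomial time can occur in all graphs of sufficiently large queue number and in no graph of queue number at most $2$. The same holds for the stack number with $3$ in place of $2$. In contrast, dense shallow minors are obstructions of exactly this kind for the weak coloring numbers.

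Our proof leaves two questions open. First, the constructed graphs have unbounded degree, and the vertices of $Y$ use this in an essential way: they tie the profiles to a fixed vector. We do not know whether Theorem~\ref{thm:main} holds for subcubic graphs. Second, the exponent $\gamma$ that we obtain is small. Is it hard to lay out a $2$-queue graph on $N^{\varepsilon}$ pages, for some $\varepsilon>0$?

\end{document}
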